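\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{\Gamma}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Quasi-isomorphic modules for the subconstituent algebra of a distance-regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum adjacency algebra $Q$ of a rooted graph is contained in its subconstituent algebra $T$. Terwilliger and \v{Z}itnik proved that $Q\ne T$ exactly when two irreducible $T$-modules with different endpoints are quasi-isomorphic. We sharpen this for every $Q$-polynomial distance-regular graph $\G$ of diameter at least three, thin or not. If $\G$ does not have classical parameters, then two such modules have dimension at most two, and this bound is best possible. If $\G$ has classical parameters, then two irreducible $T$-modules are quasi-isomorphic exactly when they have the same spectral distribution. We then decide whether $Q=T$, at every base vertex, for every family of unbounded diameter in the survey of van Dam, Koolen and Tanaka. In particular $Q=T$ for the bilinear, alternating, Hermitian and quadratic forms graphs. For these graphs we show that the endpoint of each irreducible $T$-module equals its dual endpoint.
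\end{abstract}

\noindent
{\bf 2020 Mathematics Subject Classification:} 05E30, 05E10.

\section{Introduction}

The subconstituent algebra $T$ of a graph $\G$ was defined by Terwilliger \cite{T1}. It is generated by the adjacency matrix $A$ and the projections onto the spheres about a base vertex $x$. One can write $A=L+F+R$, where the three terms respectively lower, preserve and raise the distance from $x$. Hora and Obata \cite{HO} studied the subalgebra $Q$ of $T$ generated by $L,F,R$, known as the quantum adjacency algebra.

The two algebras were compared by Terwilliger and \v{Z}itnik \cite{TZ}. Let us call two irreducible $T$-modules a \emph{shifted pair} if they are quasi-isomorphic and their endpoints differ. By \cite[Theorem 9.1]{TZ}, $Q\ne T$ if and only if a shifted pair exists. It is also shown in \cite{TZ} that $Q=T$ for the Hamming graphs, and that $Q\neq T$ for the bipartite dual polar graphs. Later Morales and Palma proved that $Q\neq T$ for the Shrikhande graph \cite{MP1}, and studied $Q$ and its modules for the Doob graphs \cite{MP2}. These are the closest earlier results that we know of. The criterion of \cite{TZ} does not say which modules can belong to a shifted pair. Moreover the numerical test for quasi-isomorphism given there applies only to thin modules.

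We address both points for a $Q$-polynomial distance-regular graph $\G$ with diameter $D\ge3$. (The letter in ``$Q$-polynomial'' is unrelated to the algebra $Q$.) Our first main result is Theorem \ref{thm:main}, which gives the following dichotomy.
\begin{itemize}
\item[(i)] If $\G$ does not have classical parameters, then the modules in any shifted pair have dimension at most $2$. So $Q=T$ can be tested by linear algebra on the spheres about $x$, without finding the irreducible modules.
\item[(ii)] If $\G$ has classical parameters, then an irreducible $T$-module is determined up to quasi-isomorphism by the spectral distribution of $A$ at its lowest vector.
\end{itemize}

Our second main result is Theorem \ref{thm:list}. It decides whether $Q=T$ for all the families of unbounded diameter listed in \cite[Section 3]{DKT}. It also shows that in these families, $Q\ne T$ is always detected by modules of dimension at most $2$, whether or not the parameters are classical. For the relatives of the hypercubes and Johnson graphs the modules are known \cite{Go,T3}, and the answer takes a short computation. The forms graphs are in general not thin, and we treat them without classifying their modules. The tool is the semisimplicity of the algebra of the full matrix monoid, due to Okni\'nski and Putcha \cite{OP} and Kov\'acs \cite{Kov}. What remains open is stated in Note \ref{note:open}.

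Sections 2 and 3 concern arbitrary graphs, and Section 4 collects known facts about the $Q$-polynomial case. In Sections 5--7 we prove the first main result. Sections 8--11 treat the individual families, and Section 12 assembles the answers.

\section{Preliminaries}

Our notation follows \cite{TZ}. All graphs are finite, simple and connected. Let $\G$ be a graph with vertex set $X$, distance $\partial$ and adjacency matrix $A$. We view $V=\C^X$ as the space of functions on $X$, with the usual Hermitian inner product. Fix $x\in X$, and let $D$ be the largest distance from $x$. For $i\in\Z$ let $E_i^*$ be the orthogonal projection onto the functions supported on $\{y\mid\partial(x,y)=i\}$. The spaces $E_i^*V$ are the \emph{subconstituents}. Put
\[
L=\sum_i E_{i-1}^*AE_i^*,\qquad F=\sum_i E_i^*AE_i^*,\qquad R=\sum_i E_{i+1}^*AE_i^*.
\]
Let $T$ be the unital algebra generated by $A$ and the $E_i^*$, and let $Q$ be the unital algebra generated by $L,F,R$.

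A \emph{$T$-module} is a $T$-invariant subspace of $V$. Each $T$-module is an orthogonal direct sum of irreducible ones. For an irreducible $T$-module $W$, the integers $i$ with $E_i^*W\neq0$ form an interval $r\le i\le r+d$. Here $r=r(W)$ is the \emph{endpoint} and $d$ is the \emph{diameter} of $W$.

\begin{definition} \cite[Definition 8.1]{TZ}
Let $U,W$ be irreducible $T$-modules and put $n=r(W)-r(U)$. A \emph{quasi-isomorphism} from $U$ to $W$ is a linear bijection $\sigma:U\to W$ that commutes with $L,F,R$ and satisfies $\sigma E_i^*=E_{i+n}^*\sigma$ for all $i$.
\end{definition}

Quasi-isomorphic modules share their dimension and diameter, and $A$ has the same eigenvalues on them.

\begin{definition}
A \emph{shifted pair} consists of two quasi-isomorphic irreducible $T$-modules whose endpoints differ. It is \emph{small} if these modules have dimension at most $2$.
\end{definition}

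\begin{theorem}\label{thm:TZ}
{\rm \cite[Proposition 6.3, Corollary 8.7, Theorem 9.1]{TZ}}
Irreducible $T$-modules remain irreducible over $Q$. Two of them are isomorphic over $Q$ if and only if they are quasi-isomorphic. Moreover $Q\ne T$ if and only if there is a shifted pair.
\end{theorem}

\section{Small shifted pairs}

Here we describe the small shifted pairs without reference to modules.

\begin{lemma}\label{lem:irr}
Let $W$ be a $T$-module with a basis $v_r,\dots,v_s$ such that $v_i\in E_i^*V$ for all $i$, and $Rv_i\ne0$ for $i<s$. Then $W$ is irreducible.
\end{lemma}
\begin{proof}
Decompose $W$ into irreducible modules. Since $\dim E_r^*W=1$, one summand contains $v_r$. That summand contains the vectors $R^jv_r$, which span $W$.
\end{proof}

\begin{definition}
For $a,\theta,\theta'\in\R$ put
\[
Z(a,\theta,\theta')=\{u\in V\mid Lu=0,\ Fu=au,\ (A-\theta I)(A-\theta'I)u=0\}.
\]
\end{definition}

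We say that two subspaces \emph{meet} if their intersection is nonzero.

\begin{lemma}\label{lem:small}
The following are equivalent:
\begin{itemize}
\item[{\rm (i)}] there is a small shifted pair;
\item[{\rm (ii)}] some $Z(a,\theta,\theta')$ meets two different subconstituents.
\end{itemize}
Both hold if some eigenspace of $A$ meets two different subconstituents.
\end{lemma}
\begin{proof}
(i) $\Rightarrow$ (ii) Let $\sigma:U\to W$ be the quasi-isomorphism. Pick an eigenvector $u\in E^*_{r(U)}U$ for $F$, with eigenvalue $a$. Let $\theta,\theta'$ be the eigenvalues of $A$ on $U$, with $\theta'=\theta$ if there is only one. Then $u$ and $\sigma u$ lie in $Z(a,\theta,\theta')$.

(ii) $\Rightarrow$ (i) Let $0\neq u\in Z(a,\theta,\theta')\cap E_i^*V$. Applying $E_i^*,E_{i+1}^*,E_{i+2}^*$ to $(A-\theta I)(A-\theta'I)u=0$ gives
\[
LRu=cu,\qquad FRu=(\theta+\theta'-a)Ru,\qquad R^2u=0,
\]
where $c=-(a-\theta)(a-\theta')$. Since $\|Ru\|^2=c\|u\|^2$, we have $Ru=0$ if and only if $c=0$. By Lemma \ref{lem:irr}, $u$ and $Ru$ span an irreducible $T$-module with endpoint $i$. The action of $L,F,R$ on these vectors does not depend on $i$, so (i) follows.

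For the last assertion, an eigenvector of $A$ in $E_i^*V$ with eigenvalue $\theta$ lies in $Z(\theta,\theta,\theta)$.
\end{proof}

\section{The $Q$-polynomial property}\label{sec:Qpoly}

In this section we gather known results; see \cite{BCN,DKT} for background. Suppose that $\G$ is distance-regular, with distance matrices $A_i$, valencies $k_i$ and intersection numbers $b_i,c_i$. Let $E_0,\dots,E_D$ be the orthogonal projections onto the eigenspaces of $A$, where $E_0V$ consists of the constant functions. Let $\theta_j$ be the eigenvalue on $E_jV$ and put $m_j=\dim E_jV$.

From here through Section \ref{sec:main} we assume that $D\ge3$ and that the ordering $E_0,\dots,E_D$ is \emph{$Q$-polynomial}. Thus there are distinct real numbers $\theta_0^*,\dots,\theta_D^*$ and polynomials $v_j^*$ of degree $j$, with $v_1^*(\lambda)=\lambda$, such that
\begin{equation}\label{eq:Ej}
(E_j)_{yz}=|X|^{-1}v_j^*\big(\theta^*_{\partial(y,z)}\big)\qquad(0\le j\le D,\ \ y,z\in X).
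\end{equation}
The matrix $A_i$ acts on $E_jV$ as $k_iv_j^*(\theta_i^*)/m_j$. The pointwise product of two functions in $E_1V$ lies in $E_0V+E_1V+E_2V$. Put
\[
A^*=\sum_{i=0}^D\theta_i^*E_i^*,\qquad\qquad \delta_i=\theta_i^*-\theta_{i+1}^*\quad(0\le i\le D-1).
\]
By \cite[Theorem 11.1]{ITT} there is $\kappa\in\R$ such that
\begin{equation}\label{eq:rec}
\delta_{i-1}-\kappa\delta_i+\delta_{i+1}=0\qquad(1\le i\le D-2).
\end{equation}

The graph $\G$ has \emph{classical parameters} $(D,b,\alpha,\beta)$ if
\[
c_i=[i]_b\big(1+\alpha[i-1]_b\big),\qquad b_i=\big([D]_b-[i]_b\big)\big(\beta-\alpha[i]_b\big),
\]
where $[i]_b=1+b+\dots+b^{i-1}$. For a given $b$, this holds for some $\alpha,\beta$ if and only if $\G$ has a $Q$-polynomial ordering with
\begin{equation}\label{eq:geom}
\delta_i=\delta_0b^{-i}\qquad(0\le i\le D-1);
\end{equation}
see \cite[Section 8.4]{BCN} and \cite[Theorem 4.2]{T95}. Whenever $\G$ has classical parameters, we use an ordering that satisfies \eqref{eq:geom}.

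A \emph{tridiagonal pair} \cite{ITT} consists of two diagonalizable maps on a nonzero finite-dimensional space, with no common invariant subspace other than zero and the whole space, such that each map is block tridiagonal on the eigenspaces of the other in a suitable ordering. Such orderings are called \emph{standard}.

\begin{lemma}\label{lem:facts}
Let $W$ be an irreducible $T$-module with endpoint $r$ and diameter $d$.
\begin{itemize}
\item[{\rm (i)}] {\rm \cite[Example 1.4, Lemma 4.5]{ITT}} There is an integer $t$, the \emph{dual endpoint}, such that $E_jW\ne0$ exactly for $t\le j\le t+d$. The maps $A,A^*$ form a tridiagonal pair on $W$, with standard orderings $W_i=E_{t+i}W$ and $W_i^*=E_{r+i}^*W$.
\item[{\rm (ii)}] {\rm \cite[Theorem 4.6]{ITT}} For $0\le i<d$,
\[
(W_0^*+\dots+W_i^*)\cap(W_{i+1}+\dots+W_d)=0.
\]
This remains true if one or both orderings are reversed.
\item[{\rm (iii)}] {\rm \cite[Theorem 1.3]{NT}} The spaces $W_0,W_d,W_0^*,W_d^*$ have dimension $1$.
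\item[{\rm (iv)}] {\rm \cite[Lemma 5.1]{Cau}} We have $2r+d\ge D$.
\end{itemize}
\end{lemma}

Let $\hat x$ be the characteristic function of $x$. The only irreducible $T$-module with $r=0$ or $t=0$ is the \emph{primary} module, which has basis $E_0\hat x,\dots,E_D\hat x$ \cite[Lemma 3.6]{T1}.

We use the isomorphism theorem of Nomura and Terwilliger in the following form.

\begin{lemma}\label{lem:NT}
{\rm \cite[Theorem 1.6]{NT}} Let $B,B^*$ and $C,C^*$ be tridiagonal pairs over $\C$. Suppose that for some standard orderings, $B,C$ have the same eigenvalue sequence and so do $B^*,C^*$. Let $P,P'$ be the spectral projections of $B^*,C^*$ for the first eigenvalue. If $\tr(Pf(B))=\tr(P'f(C))$ for all polynomials $f$, then some linear bijection $\sigma$ satisfies $\sigma B=C\sigma$ and $\sigma B^*=C^*\sigma$.
\end{lemma}

In \cite{NT} the hypothesis is that the split sequences agree. It is shown there that the $i$th term of the split sequence is $\tr(Pf_i(B))$, for a polynomial $f_i$ that depends only on the two eigenvalue sequences. So our hypothesis implies theirs.

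\section{Quasi-isomorphisms and the dual eigenvalues}

We now show that a quasi-isomorphism strongly restricts the numbers $\theta_i^*$. The first lemma is of a familiar kind in the theory of tridiagonal pairs, and we include a proof for completeness.

\begin{lemma}\label{lem:ladder}
With the notation of Lemma \ref{lem:facts}, pick nonzero $w\in E_tW$ and $v\in E_r^*W$. Then for $0\le i\le d$,
\[
E_{t+i}A^{*i}w\neq0,\qquad E_{r+i}^*w\ne0,\qquad E_{t+i}v\ne0.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:facts}(ii), $w\notin W_0^*+\dots+W_{d-1}^*$. So $u=E_{r+d}^*w$ is nonzero. For the same reason $u\notin W_0+\dots+W_{d-1}$, so $E_{t+d}u\ne0$. On $W$ the map $E^*_{r+d}$ is a polynomial of degree $d$ in $A^*$, and $A^{*i}w\in W_0+\dots+W_i$. Hence
\[
0\neq E_{t+d}A^{*d}w=E_{t+d}A^{*(d-i)}E_{t+i}A^{*i}w,
\]
which proves the first claim. It follows that $w,A^*w,\dots,A^{*d}w$ are linearly independent. They lie in the span of the $d+1$ vectors $E_{r+i}^*w$, which proves the second claim. The third is obtained by exchanging the roles of $A$ and $A^*$.
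\end{proof}

\begin{lemma}\label{lem:affine}
Let $U,W$ be quasi-isomorphic irreducible $T$-modules with endpoints $r,r'$ and diameter $d$. Then there are real numbers $\xi\ne0$ and $\eta$ such that
\begin{equation}\label{eq:affine}
\theta^*_{r'+i}=\xi\theta^*_{r+i}+\eta\qquad(0\le i\le d).
\end{equation}
\end{lemma}
\begin{proof}
We may assume $d\geq1$. Let $f$ be the polynomial of degree at most $d$ with $f(\theta^*_{r+i})=\theta^*_{r'+i}$ for $0\le i\le d$. It is not constant. A quasi-isomorphism $\sigma:U\to W$ satisfies $\sigma f(A^*)=A^*\sigma$. It commutes with $A$, and hence with each $E_j$. So $U,W$ have the same dual endpoint $t$, and for $0\ne w\in E_tU$,
\[
f(A^*)w=\sigma^{-1}A^*\sigma w\in E_tU+E_{t+1}U.
\]
By Lemma \ref{lem:ladder}, $E_{t+\deg f}\,f(A^*)w\ne0$. Therefore $\deg f=1$.
\end{proof}

\begin{proposition}\label{prop:rigid}
If some shifted pair has diameter $d\ge2$, then $\G$ has classical parameters.
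\end{proposition}
\begin{proof}
Let the endpoints be $r$ and $r+n$, with $n\ge1$. Since $r+n+d\le D$ and $2r+d\ge D$, we have
\begin{equation}\label{eq:shift}
2n\le D-d.
\end{equation}
Let $\mathcal S$ be the two-dimensional space of complex sequences indexed by $\Z$ that satisfy the recurrence \eqref{eq:rec} at every index. Extend $\{\delta_i\}$ to an element $\delta\in\mathcal S$. The shift $S$, given by $(Ss)_i=s_{i+1}$, acts on $\mathcal S$ with determinant $1$. By \eqref{eq:affine} and $d\ge2$, the sequences $S^n\delta$ and $\xi\delta$ agree at $r$ and $r+1$. Hence $S^n\delta=\xi\delta$.

Suppose that $\delta$ and $S\delta$ are linearly independent. Then $S\neq I$ and $S^n=\xi I$. Taking determinants gives $\xi^2=1$. So $S^{2n}=I$, and $S$ is diagonalizable. As $\det S=1$ and $S\ne I$, the number $1$ is not an eigenvalue of $S$. Therefore $I+S+\dots+S^{2n-1}=0$. Using \eqref{eq:shift} we get
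\[
0=\delta_0+\dots+\delta_{2n-1}=\theta_0^*-\theta_{2n}^*,
\]
a contradiction. Thus $\delta$ is an eigenvector of $S$, which is \eqref{eq:geom}.
\end{proof}

\section{The distribution of an irreducible $T$-module}

Next we give a numerical test for quasi-isomorphism. In contrast to \cite[Proposition 10.7]{TZ}, it does not require the modules to be thin.

\begin{definition}
Let $W$ be an irreducible $T$-module with endpoint $r$ and dual endpoint $t$. Pick unit vectors $v\in E_r^*W$ and $w\in E_tW$. The \emph{distribution} $\mu$ and the \emph{profile} $\nu$ of $W$ are given by
\[
\mu_j=\|E_jv\|^2\quad(0\le j\le D),\qquad\qquad \nu_i=\|E_{r+i}^*w\|^2\quad(i\ge0).
\]
\end{definition}

By Lemma \ref{lem:facts}(iii) these do not depend on $v,w$. Indeed, with traces taken on $W$,
\begin{equation}\label{eq:trace}
\mu_j=\tr(E_r^*E_j),\qquad\qquad \nu_i=\tr(E_tE_{r+i}^*).
\end{equation}

\begin{proposition}\label{prop:inv}
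Let $U,W$ be irreducible $T$-modules. Consider the condition
\begin{itemize}
\item[$(*)$] $r(U)=r(W)$, or $U$ and $W$ have diameter at most $1$, or $\G$ has classical parameters.
\end{itemize}
The following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $U,W$ are quasi-isomorphic;
\item[{\rm (ii)}] $U,W$ have the same distribution, and $(*)$ holds;
\item[{\rm (iii)}] $U,W$ have the same dual endpoint and profile, and $(*)$ holds.
\end{itemize}
\end{proposition}
\begin{proof}
(i) $\Rightarrow$ (ii), (iii) A quasi-isomorphism preserves the dual endpoint and the traces \eqref{eq:trace}. Condition $(*)$ holds by Proposition \ref{prop:rigid}.

(ii) $\Rightarrow$ (i) By Lemma \ref{lem:ladder} the support of the distribution is $\{t,\dots,t+d\}$. So $U,W$ have the same $t$ and $d$. Write $r=r(U)$ and $r'=r(W)$. In each case of $(*)$ there are $\xi\ne0$ and $\eta$ satisfying \eqref{eq:affine}; in the third case take $\xi=b^{r-r'}$. Compare the tridiagonal pair $A,\xi A^*+\eta I$ on $U$ with the pair $A,A^*$ on $W$. Their eigenvalue sequences agree. By \eqref{eq:trace}, both traces in Lemma \ref{lem:NT} equal $\sum_j\mu_jf(\theta_j)$. We obtain a bijection $\sigma:U\to W$ with $\sigma A=A\sigma$ and $\sigma E_{r+i}^*=E_{r'+i}^*\sigma$ for all $i$. Such a map commutes with $L,F,R$.

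(iii) $\Rightarrow$ (i) By Lemma \ref{lem:ladder} the profile determines $d$. Now argue as before, with the two members of each tridiagonal pair interchanged. This time both traces equal $\sum_{i=0}^d\nu_if(\theta^*_{r'+i})$.
\end{proof}

\section{Criteria for $Q=T$}\label{sec:main}

We can now state our first main result.

\begin{theorem}\label{thm:main}
Let $\G$ be a $Q$-polynomial distance-regular graph with diameter $D\ge3$, and let $x$ be any vertex.
\begin{itemize}
\item[{\rm (i)}] Suppose that $\G$ does not have classical parameters. Then every shifted pair is small. Hence $Q\ne T$ if and only if some $Z(a,\theta,\theta')$ meets two different subconstituents.
\item[{\rm (ii)}] Suppose that $\G$ has classical parameters. Then two irreducible $T$-modules are isomorphic over $Q$ if and only if they have the same distribution. Hence $Q=T$ if and only if the distribution determines the endpoint.
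\end{itemize}
\end{theorem}
\begin{proof}
(i) A shifted pair has diameter at most $1$ by Proposition \ref{prop:rigid}, so it is small by Lemma \ref{lem:facts}(iii). Now apply Theorem \ref{thm:TZ} and Lemma \ref{lem:small}.

(ii) Combine Proposition \ref{prop:inv} with Theorem \ref{thm:TZ}.
\end{proof}

\begin{corollary}
In case {\rm (i)}, $Q$ contains every minimal two-sided ideal of $T$ whose dimension exceeds $4$.
\end{corollary}
\begin{proof}
Such an ideal $J$ corresponds to an irreducible $T$-module $W$ with $\dim W\ge3$. Let $J'$ be the minimal ideal of the semisimple algebra $Q$ that corresponds to $W$. Since $W$ is in no shifted pair, $J'$ annihilates each irreducible $T$-module that is not isomorphic to $W$. So $J'\subseteq J$, and both have dimension $(\dim W)^2$.
\end{proof}

\begin{note}
The bound $2$ cannot be lowered. For $D$ odd, the folded $2D$-cube does not have classical parameters, and $Q\ne T$ by Proposition \ref{prop:cubes}. It is bipartite and $0$ is not an eigenvalue, so it has no $T$-module of dimension $1$.

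Neither hypothesis in (i) can be dropped. Dual polar graphs have shifted pairs of diameter $D-2$ by Proposition \ref{prop:polar1}. For the $Q$-polynomial hypothesis, consider Tutte's $8$-cage. It is distance-regular, cubic and bipartite, with girth $8$ and eigenvalues $0,\pm2,\pm3$, and it does not have classical parameters. For $r=1,2$ pick $0\ne u\in E_r^*V$ with $Lu=0$. Then $LRu=2u$ and $A^3u=4Au$, so $LR^2u=2Ru$ and $R^3u=0$. This gives a shifted pair of dimension $3$.
\end{note}

\section{The forms graphs}

We turn to the examples. Unless stated otherwise the diameter $D$ is at least $3$. We let $q$ be a prime power and abbreviate $[i]=[i]_q$.

In this section $X$ is one of the following additive groups of forms on a vector space $Y$.
\begin{center}
\begin{tabular}{l|c|c|c}
$X$ & $Y$ & $s$ & $b$\\ \hline
linear maps $Y\to\F_q^N$, $N\ge D$ (bilinear forms) & $\F_q^D$ & $1$ & $q$\\
Hermitian forms & $\F_{q^2}^D$ & $1$ & $-q$\\
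alternating forms & $\F_q^n$ & $2$ & $q^2$\\
quadratic forms & $\F_q^n$ & $2$ & $q^2$
\end{tabular}
\end{center}
The rank of $y\in X$ is the least dimension of a quotient of $Y$ through which $y$ factors. In the graph $\G$ we have $\partial(y,z)=\lceil\rk(y-z)/s\rceil$. This graph has classical parameters with the listed $b$ and with $\alpha=b-1$. It is formally self-dual, so $m_i=k_i$ for all $i$. For these facts see \cite[Sections 8.4, 9.5, 9.6]{BCN}. By translation we may take $x=0$.

\begin{definition}
Let $P_j$ be the span of those functions of $y\in X$ that depend only on the restriction of $y$ to some fixed subspace of $Y$ of dimension at most $sj$.
\end{definition}

\begin{lemma}\label{lem:Pj}
For $0\le j\le D$ we have $E_0V+\dots+E_jV\subseteq P_j$.
\end{lemma}
\begin{proof}
The spaces $P_j$ are nested and translation invariant. They contain the constants, and $P_iP_j\subseteq P_{i+j}$ under pointwise multiplication. By \eqref{eq:Ej} and \eqref{eq:geom}, column $z$ of $E_j$ is a polynomial of degree $j$ in the function $y\mapsto b^{-\partial(0,y-z)}$. So it is enough to show that $\varphi(y)=b^{-\partial(0,y)}$ lies in $P_1$.

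Let $\pi_h(y)$ be the probability that $y$ vanishes on the span of $h$ vectors chosen uniformly and independently from $Y$. Then $\pi_h\in P_1$ for $h\le s$. Put $c=1-q^{-1}$. In the first three cases, the usual counts of zeros give respectively
\[
\pi_1=\varphi,\qquad \pi_1=q^{-1}+c\varphi,\qquad \pi_2=q^{-1}+c\varphi .
\]
Now let $y$ be a quadratic form of rank $\rho$. If $\rho$ is odd then $\pi_1=q^{-1}$. If $\rho$ is even then $\pi_1=q^{-1}\pm cq^{-\rho/2}$, according to the type of $y$. For a singular vector $u$ outside the radical, $u^\perp$ is a hyperplane on which $y$ has rank $\rho-2$ and the same type. Let $\pi_1'$ be the value of $\pi_1$ for such a form. Conditioning on the first vector gives
\[
\pi_2=q^{-\rho}\pi_1+(\pi_1-q^{-\rho})\,q^{-1}\pi_1' ,
\]
where the last term is zero if there is no such $u$. On substituting we find, for both parities of $\rho$,
\[
\pi_2-(q^{-1}+q^{-2})\pi_1=c\varphi-q^{-2}.
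\]
So $\varphi\in P_1$ in every case.
\end{proof}

\begin{theorem}\label{thm:forms}
For the bilinear, Hermitian, alternating and quadratic forms graphs, the endpoint of every irreducible $T$-module equals its dual endpoint. Consequently $Q=T$.
\end{theorem}
\begin{proof}
Let $\mathcal M$ be the multiplicative monoid of linear maps $Y\to Y$. For $y\in X$ and $g\in\mathcal M$ let $y\circ g$ be the pullback of $y$ along $g$. The rule $(gf)(y)=f(y\circ g)$ makes $V$ a left module for the monoid algebra $\C[\mathcal M]$. This algebra is semisimple \cite{Kov,OP}, so each of its two-sided ideals has an identity element. Fix $j$, and let $e=\sum_g\gamma_g\,g$ be the identity of the ideal spanned by the maps of rank at most $sj$.

Suppose that $f(y)$ depends only on the restriction of $y$ to a subspace of dimension at most $sj$. Let $p\in\mathcal M$ be a projection onto that subspace. Then $pf=f$, so $ef=epf=pf=f$. By linearity,
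\[
f(y)=\sum_g\gamma_g\,f(y\circ g)\qquad(f\in P_j,\ y\in X).
\]
Each $y\circ g$ in this sum is within distance $j$ of $0$. So a function in $P_j$ that vanishes on the ball of radius $j$ is zero. By Lemma \ref{lem:Pj},
\begin{equation}\label{eq:ball1}
\Big(\sum_{i\le j}E_iV\Big)\cap\Big(\sum_{i>j}E_i^*V\Big)=0 .
\end{equation}
Since $m_i=k_i$, these two spaces are complementary in $V$. Passing to orthogonal complements,
\begin{equation}\label{eq:ball2}
\Big(\sum_{i>j}E_iV\Big)\cap\Big(\sum_{i\le j}E_i^*V\Big)=0 .
\end{equation}
Let $W$ be irreducible, with endpoint $r$ and dual endpoint $t$. If $t<r$ then $E_tW$ contradicts \eqref{eq:ball1} with $j=t$. If $r<t$ then $E_r^*W$ contradicts \eqref{eq:ball2} with $j=r$. So $r=t$. Quasi-isomorphic modules have the same dual endpoint, so there is no shifted pair.
\end{proof}

\section{The dual polar graphs}

In this section $\G$ is a dual polar graph over $\F_q$, or any distance-regular graph with the intersection numbers of the bipartite dual polar graph $D_D(q)$. The second case includes the Hemmeter graphs. The modules of the dual polar graphs are studied in \cite{T3,Wor}, but we construct the ones we need directly.

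We use the following facts \cite[Sections 8.4, 9.4]{BCN}. The graph $\G$ has classical parameters $(D,q,0,\beta)$, and
\begin{equation}\label{eq:polar}
\frac{k_{i+1}}{k_i}=\beta q^i\,\frac{q^{D-i}-1}{q^{i+1}-1},\qquad\qquad
\frac{m_1}{k_1}=\frac{q+q^{D-1}\beta}{q+\beta}>1.
\end{equation}
Each edge lies in a unique maximal clique, called a \emph{line}, which has $\beta+1$ vertices. Each vertex has a unique nearest vertex on each line.

The next result extends \cite[Proposition 11.2]{TZ}, which treats $D_D(q)$.

\begin{proposition}\label{prop:polar1}
There is a shifted pair with endpoints $1,2$ and diameter $D-2$.
\end{proposition}
\begin{proof}
For $j\in\{1,D\}$ put $N_j=\{w\in E_1V\mid E_0^*w=E_j^*w=0\}$. On $E_1V$ the $k_1+1$ coordinates $w_y$ with $\partial(x,y)\le1$ satisfy the relation $\sum_{y\sim x}w_y=\theta_1w_x$. As $m_1>k_1$, we get $N_1\neq0$.

Let $\chi,\chi'$ be the characteristic functions of two lines through $x$, and consider $|X|E_1(\chi-\chi')$. This function vanishes at $x$. It vanishes at each $y$ with $\partial(x,y)=D$, since both lines have one vertex at distance $D-1$ from $y$ and the rest at distance $D$. On the first line, away from $x$, it equals $\delta_0+\beta\delta_1=\delta_0(1+\beta/q)\ne0$. So $N_D\neq0$.

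The space $N_j$ is the common kernel of three elements of $T$. Hence some irreducible $T$-module $W$ contains a nonzero $w\in N_j$. Since $E_1\hat x\notin N_j$, the module $W$ is not primary, so its dual endpoint is $1$. The function $|w|^2$ lies in $E_0V+E_1V+E_2V$, and $\|E_i^*w\|^2$ is the value of $A_i|w|^2$ at $x$. By Section \ref{sec:Qpoly}, $\|E_i^*w\|^2/k_i$ is therefore a polynomial of degree at most $2$ in $q^{-i}$. It vanishes at $i=0$ and $i=j$. So, up to a nonzero factor independent of $i$,
\[
\|E_i^*w\|^2=k_i(q^{-i}-1)(q^{-i}-q^{-j}).
\]
By Lemma \ref{lem:ladder}, $W$ has diameter $D-2$. Its endpoint is $1$ if $j=D$, and $2$ if $j=1$. By \eqref{eq:polar},
\[
k_{i+1}(q^{-i-1}-1)(q^{-i-1}-q^{-1})=-\beta q^{D-2}\,k_i(q^{-i}-1)(q^{-i}-q^{-D}).
\]
So the two modules have the same profile, and Proposition \ref{prop:inv} applies.
\end{proof}

\begin{proposition}\label{prop:polar2}
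There is a small shifted pair.
\end{proposition}
\begin{proof}
For a bipartite $Q$-polynomial distance-regular graph, the irreducible $T$-modules and their multiplicities are determined by the intersection numbers \cite{Cau}. So we may assume that $\G$ is a dual polar graph. Its vertices are the maximal totally isotropic (or totally singular) subspaces.

We use induction on $D\ge2$. The proof above that $N_1,N_D\ne0$ is valid for $D=2$, where it shows that $E_1V$ meets $E_2^*V$ and $E_1^*V$. For $D=3$ use Proposition \ref{prop:polar1} and Lemma \ref{lem:facts}(iii).

Let $D\ge4$ and fix a $2$-dimensional subspace $P\subseteq x$. The vertices containing $P$ induce a dual polar graph $\bar\G$ of diameter $D-2$. For $y\in X$, the unique nearest vertex of $\bar\G$ is $\bar y=(y\cap P^\perp)+P$, and $\partial(x,y)=\partial(x,\bar y)+2-\dim(y\cap P)$. For each $1$-dimensional $p\subset P$ put $X_p=\{y\mid y\cap P=p\}$. Choose scalars $\phi(p)$, not all zero, whose sum is zero. For a function $g$ on $\bar\G$ define
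\[
(\Lambda g)(y)=\phi(p)\,g(\bar y)\quad\text{if } y\in X_p,
\]
and $(\Lambda g)(y)=0$ if $y$ lies in no $X_p$. The map $\Lambda$ is injective and $E_{i+1}^*\Lambda=\Lambda\bar E_i^*$. We claim that
\begin{equation}\label{eq:lift}
A\Lambda=\Lambda\big(q\bar A+(\beta-1)I\big).
\end{equation}

If $y\cap P=0$ then $y$ has one neighbour in each $X_p$. If $y\supseteq P$ then it has $\beta q^{D-2}$ neighbours in each $X_p$. In both cases these neighbours $z$ satisfy $\bar z=\bar y$, so $(A\Lambda g)(y)=0$.

Now let $y\in X_p$. For $p'\ne p$, the only neighbour of $y$ containing $p'$ is $\bar y$. So only the neighbours in $X_p$ contribute, and we sort them by the hyperplane $h\supseteq p$ in which they meet $y$. The hyperplane $h=y\cap P^\perp$ gives $\beta-1$ neighbours $z\in X_p$, all with $\bar z=\bar y$. For any other $h$ put $\bar h=(h\cap P^\perp)+P$. Each hyperplane of $\bar y$ containing $P$ arises in this way from exactly $q$ choices of $h$. All vertices $z\supset h$ lie in $X_p$, and $z\mapsto\bar z$ maps them bijectively onto the vertices containing $\bar h$. Indeed both sets have size $\beta+1$, and $z$ is the only neighbour of $\bar z$ that contains a given vector of $h\setminus P^\perp$. This proves \eqref{eq:lift}.

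It follows that $\Lambda$ carries a small shifted pair of $\bar\G$ to one of $\G$.
\end{proof}

\section{The Grassmann and half dual polar graphs}

Here we mostly count dimensions. If $k_i>|X|-m_D$, then $E_DV$ meets $E_i^*V$. This condition involves only the intersection numbers, so it holds at every base vertex.

\begin{proposition}\label{prop:grass}
Let $N\ge2D$ and $D\ge2$. Let $\G$ be the Grassmann graph $J_q(N,D)$, or, provided that $(q,N)\ne(2,2D)$, any distance-regular graph with the same intersection numbers. Then $E_DV$ meets both $E_{D-1}^*V$ and $E_D^*V$.
\end{proposition}
\begin{proof}
By \cite[Section 9.3]{BCN}, $k_i=q^{i^2}\gauss{D}{i}_q\gauss{N-D}{i}_q$, $|X|-m_D=\gauss{N}{D-1}_q$ and $\theta_D=-[D]$. Put $u=q^{-1}+\dots+q^{1-D}$, so that $0<u<1$. Then
\[
\frac{k_{D-1}}{|X|-m_D}=(1+u)\prod_{l=0}^{D-2}\frac{q^N-q^{D+l}}{q^N-q^l}>(1+u)\Big(1-\frac uq\Big)\geq(1+u)\Big(1-\frac u2\Big)>1 .
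\]
Moreover
\[
\frac{k_D}{k_{D-1}}=\frac{q^{2D-1}[N-2D+1]}{[D]^2}>\frac{(q-1)^2[N-2D+1]}{q},
\]
which exceeds $1$ unless $(q,N)=(2,2D)$.

It remains to show that $E_DV$ meets $E_D^*V$ in $J_2(2D,D)$. The complements of $x$ are the graphs of the $D\times D$ matrices $z$. Let $f$ equal $(-1)^{\tr z}$ on these vertices and $0$ elsewhere. The matrices whose graphs contain a given $(D-1)$-space form either the empty set or a set $\{z_0+wv^t\mid w\in\F_2^D\}$ with $v\neq0$. The sum of $f$ over such a set is zero. Hence $Af=-[D]f$.
\end{proof}

The twisted Grassmann graph \cite{DK} has the intersection numbers of $J_q(2D+1,D)$, so it is covered by Proposition \ref{prop:grass}.

\begin{proposition}\label{prop:double}
A doubled Grassmann graph has a small shifted pair.
\end{proposition}
\begin{proof}
The vertices are the subspaces of $\F_q^{2m+1}$ of dimension $m$ or $m+1$, and adjacency is inclusion. By duality we may assume $\dim x=m$. Put $Z=Z(0,q^{m/2},-q^{m/2})$. By Lemma \ref{lem:small} it suffices to show that $Z$ meets two subconstituents. For $m=1$, $Z$ contains the difference of two lines through $x$, and also the difference of two points other than $x$ on such a line.

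Let $m\ge2$. Fix a hyperplane $H\supset x$ and $i\in\{m-1,m\}$. Proposition \ref{prop:grass} gives an eigenvector $f$ with eigenvalue $-[m]$ for the Grassmann graph on the $m$-spaces of $H$, supported on the spaces $y$ with $\dim(x\cap y)=m-i$. The adjacency matrix of that graph is $B^tB-[m]I$, where $B$ may be taken to be the inclusion matrix with the $(m-1)$-spaces or with the $(m+1)$-spaces of $H$. So both inclusion matrices annihilate $f$.

Extend $f$ by zero, so that $f\in E_{2i}^*V$. For an $(m+1)$-space $z$, the value $(Af)(z)$ is $0$ if $z\subseteq H$, and $f(z\cap H)$ otherwise. Hence $Af\in E_{2i+1}^*V$, that is, $Lf=Ff=0$. On the $m$-spaces of $\F_q^{2m+1}$ we have $A^2=B^tB+q^mI$, where now $B$ is the inclusion matrix with all $(m-1)$-spaces. So $A^2f=q^mf$ and $f\in Z$.
\end{proof}

The next result covers the half dual polar graphs and the Ustimenko graphs.

\begin{proposition}\label{prop:half}
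Let $\G$ be distance-regular with the intersection numbers of the halved graph of $D_n(q)$, where $n=2D+\epsilon$ and $\epsilon\in\{0,1\}$. Then $E_DV$ meets both $E_{D-1}^*V$ and $E_D^*V$.
\end{proposition}
\begin{proof}
Put $p=1/q$ and $\Pi=\prod_{i=1}^{n-1}(1+p^i)$. By \cite[Section 9.4]{BCN}, $|X|=q^{\binom n2}\Pi$, $k_i=q^{\binom{2i}2}\gauss{n}{2i}_q$ and
\[
m_D=\frac{q^D}{2-\epsilon}\gauss{n}{D}_q\frac{1+q^{\epsilon}}{1+q^{n-D}}\prod_{i=1}^D\frac{1+q^{n-i}}{1+q^i}.
\]
With $j=n-2i$, these simplify to
\[
\frac{k_i}{|X|}=\frac{p^{\binom j2}}{\Pi}\gauss{n}{j}_p,\qquad\qquad
\frac{m_D}{|X|}=\prod_{l=1+\epsilon}^{D+\epsilon}\Big(1-\frac1{[2l]}\Big).
\]
Since $[2l]\ge q^{2l-1}(1+p)$,
\[
1-\frac{m_D}{|X|}<\omega,\qquad\text{where}\quad\omega=\frac{p^{1+2\epsilon}}{(1+p)(1-p^2)} .
\]
We have $\Pi<(1+p)\exp(p)$ and $(1-p)\exp(p)<1-p^2/2<1-2p^5$. As $D\geq3$, the numerator $\prod_{i=2D-1}^n(1-p^i)$ of $\gauss{n}{2+\epsilon}_p$ exceeds $1-2p^5$. Therefore
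\[
\frac{k_{D-1}}{|X|}>\omega\,\frac{1-2p^5}{(1-p)\exp(p)}>\omega .
\]
The ratio $k_{D-1}/k_D$ is less than $p/\big((1-p)(1-p^2)\big)$ if $\epsilon=0$, and less than $p^3/\big((1-p^2)(1-p^3)\big)$ if $\epsilon=1$. So $k_D>k_{D-1}$ unless $(q,\epsilon)=(2,0)$. In that case $k_D/|X|=1/\Pi>2/5$ and
\[
\frac{m_D}{|X|}>\frac23\Big(1-\sum_{l\ge2}\frac1{4^l-1}\Big)>\frac23\cdot\frac{41}{45}>\frac35.
\]
Thus $k_{D-1}$ and $k_D$ always exceed $|X|-m_D$.
\end{proof}

\section{Graphs related to the hypercubes and Johnson graphs}

Suppose that in a distance-regular graph each vertex has a unique vertex at maximal distance. Then the antipodal map $\tau$ is the last distance matrix, so it is a polynomial in $A$. We identify the functions on the folded graph with the $\tau$-invariant functions. For almost-bipartite $Q$-polynomial graphs, compare part (ii) below with \cite{CMT}.

\begin{proposition}\label{prop:anti}
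We have $Q=T$ in each of the following cases:
\begin{itemize}
\item[{\rm (i)}] $\G$ is distance-regular with $k_D=1$;
\item[{\rm (ii)}] $\G$ is obtained by folding such a graph of odd diameter $2D+1$.
\end{itemize}
\end{proposition}
\begin{proof}
We show that the diameter $d$ of an irreducible module $W$ determines its endpoint $r$.

(i) We have $\tau\in T$ and $\tau E_i^*=E_{D-i}^*\tau$. So $2r+d=D$.

(ii) Suppose that $r+d<D$, and pick an eigenvector of $A$ in $W$. On the covering graph it vanishes at distances $D$ and $D+1$ from the base vertex. So its restriction to the ball of radius $D-1$ is an eigenvector of the adjacency matrix, and hence of $\tau$. But $\tau$ moves that ball to a disjoint one. Therefore $r+d=D$.
\end{proof}

We recall the modules of the $n$-cube \cite{Go}. Its standard module is a direct sum of copies of modules $H_a$ $(0\le a\le n/2)$, all of which occur. The module $H_a$ has a basis $h_a,\dots,h_{n-a}$, where $h_i$ lies in the $i$th subconstituent and
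\[
Rh_i=h_{i+1},\qquad Lh_i=(i-a)(n-a-i+1)h_{i-1},\qquad h_{a-1}=h_{n-a+1}=0 .
\]
The eigenvalues on $H_a$ are $n-2j$ for $a\le j\le n-a$, and $\tau$ acts as $(-1)^j$ on the corresponding eigenvector.

\begin{proposition}\label{prop:cubes}
We have $Q=T$ for the halved cubes and for the folded halved $4D$-cube. The folded $2D$-cube has a small shifted pair.
\end{proposition}
\begin{proof}
Let $C$ be the adjacency matrix of the $n$-cube. The halved cube has adjacency matrix $(C^2-nI)/2$ on the vertices of even weight. The even part of $H_a$, when nonzero, is an irreducible module for it by Lemma \ref{lem:irr}. Its endpoint is $\lceil a/2\rceil$, and the largest eigenvalue of $C^2$ on it is $(n-2a)^2$. So the eigenvalues determine the endpoint, and $Q=T$.

Let $n=4D$. The $\tau$-invariant even part of $H_a$ is spanned by the vectors $h_{2i}+\tau h_{2i}$ with $a\le2i\le2D$, of which only the last can vanish. When nonzero, it is an irreducible module for the folded halved cube, with endpoint $r=\lceil a/2\rceil$. The least even $j\ge a$ is $2r$, so the largest eigenvalue of $C^2$ on it is $(n-4r)^2$. Again $Q=T$.

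Let $n=2D$, and let $a$ be $2\lfloor D/2\rfloor$ or $2\lfloor D/2\rfloor-1$. Then $h_a+\tau h_a$ is a nonzero vector in the $a$th subconstituent of the folded cube, and it is annihilated by $L$ and $F$. The even integers between $a$ and $n-a$ are $D$ if $D$ is even, and $D\pm1$ if $D$ is odd. So for both values of $a$ this vector lies in $Z(0,0,0)$ or in $Z(0,2,-2)$, according to the parity of $D$. Now use Lemma \ref{lem:small}.
\end{proof}

\begin{proposition}\label{prop:john}
Let $\G=J(N,D)$ with $N\ge2D$. If $N\le2D+1$, or if $N=2D+2$ and $D$ is odd, then $Q=T$. Otherwise there is a small shifted pair.
\end{proposition}
\begin{proof}
Identify a vertex $y$ with the pair $(x\setminus y,\,y\setminus x)$. Then $E_i^*V$ is the tensor product of the $i$th subconstituents of a $D$-cube and an $(N-D)$-cube. Marking the operators of these cubes by $1$ and $2$, we have on $E_i^*V$
\[
R=R_1\otimes R_2,\qquad L=L_1\otimes L_2,\qquad F=R_1L_1\otimes I+I\otimes R_2L_2-2iI .
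\]
By Lemma \ref{lem:irr}, $V$ is a direct sum of irreducible modules $W_{a,c}\subseteq H_a\otimes H_c$, where $a\le D/2$ and $c\le(N-D)/2$. The module $W_{a,c}$ has the basis
\[
h_i\otimes h_i,\qquad \max(a,c)\le i\le\min(D-a,\,N-D-c).
\]
On $h_i\otimes h_i$ the map $F$ acts as
\[
f_i=i(N-2i)-a(D+1-a)-c(N-D+1-c).
\]
For a module of positive diameter, $f_{r+1}-f_r=N-4r-2$ is invariant under quasi-isomorphism and determines $r$. So any shifted pair has diameter $0$.

A module of diameter $0$ satisfies $\lceil D/2\rceil\le r\le\lfloor(N-D)/2\rfloor$, by Lemma \ref{lem:facts}(iv) and $r=\max(a,c)$. The stated condition on $N$ says that this range contains at most one integer, and then $Q=T$. Otherwise take $r=\lceil D/2\rceil$ and $r=\lceil D/2\rceil+1$. In both cases $W_{D-r,r}$ has dimension $1$, endpoint $r$ and $f_r=-D$.
\end{proof}

\begin{proposition}\label{prop:foldJ}
The folded graph of $J(4D,2D)$ has a small shifted pair.
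\end{proposition}
\begin{proof}
View the vertices of $J(4D,2D)$ as $0/1$ vectors $y$. Recall that a product of $j$ factors $y_a-y_c$, taken over disjoint pairs $\{a,c\}$, lies in the $j$th eigenspace. It is $\tau$-invariant if $j$ is even. We take $j=2D-2$.

First use $D$ pairs inside $x$ and $D-2$ pairs outside $x$. The product is nonzero and supported on $|x\cap y|=D$.

Next use $D-1$ pairs inside $x$ and $D-2$ pairs outside $x$. Label the unused points $1,2\in x$ and $3,4,5,6\notin x$, and multiply the product by $\sum_{a=1}^2\sum_{c=3}^6(y_a-y_c)$. On the support of the product we have $y_1+\dots+y_6=3$, so the new factor equals $6(y_1+y_2-1)$. The result is nonzero and supported on $|x\cap y|=D\pm1$.

Thus one eigenspace of the folded graph meets both $E_D^*V$ and $E_{D-1}^*V$.
\end{proof}

\section{The families of unbounded diameter}

We now collect the results of Sections 8--11.

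\begin{theorem}\label{thm:list}
Let $\G$ be a graph of diameter $D\geq3$ from the table below, and let $x$ be any vertex. Then $Q=T$ for the graphs in the left column. For the graphs in the right column $Q\neq T$, and there is a small shifted pair.
\end{theorem}

\begin{center}
\small
\begin{tabular}{l|l}
$Q=T$ & $Q\ne T$\\ \hline
Hamming graphs & Doob graphs\\
$J(2D,D)$, $J(2D+1,D)$ & $J(N,D)$ with $N\ge2D+3$\\
$J(2D+2,D)$ with $D$ odd & $J(2D+2,D)$ with $D$ even\\
folded $J(4D+2,2D+1)$ & folded $J(4D,2D)$\\
folded $(2D+1)$-cubes & folded $2D$-cubes\\
halved cubes, folded halved cubes & Grassmann, twisted Grassmann graphs\\
polygons, Odd and doubled Odd graphs & doubled Grassmann graphs\\
bilinear and Hermitian forms graphs & dual polar and Hemmeter graphs\\
alternating and quadratic forms graphs & half dual polar and Ustimenko graphs
\end{tabular}
\end{center}

\begin{proof}
The Hamming graphs are treated in \cite[Proposition 11.1]{TZ}. Proposition \ref{prop:anti}(i) covers the even polygons and the doubled Odd graphs. Proposition \ref{prop:anti}(ii) covers the odd polygons, the Odd graphs, the folded $(2D+1)$-cubes, the folded halved $(4D+2)$-cubes and the folded $J(4D+2,2D+1)$.

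For the Doob graphs see \cite{MP1,MP2}; we exhibit a small pair. The Shrikhande graph has $16$ vertices, $k_2=9$, and least eigenvalue $-2$ with multiplicity $9$. So this eigenspace meets $E_2^*V$. It also contains the alternating function on the hexagon of neighbours of $x$, since that function has Rayleigh quotient $-2$. A Doob graph is the Cartesian product of a Shrikhande graph with further Shrikhande graphs and copies of $K_4$. Each further factor has an eigenvector lying in one subconstituent. Taking tensor products, we get an eigenspace that meets two subconstituents.

The other entries follow from Theorem \ref{thm:forms} and Propositions \ref{prop:polar2}, \ref{prop:grass}--\ref{prop:half} and \ref{prop:cubes}--\ref{prop:foldJ}, together with Lemma \ref{lem:small} and Theorem \ref{thm:TZ}.
\end{proof}

\begin{corollary}\label{cor:final}
Let $\G$ be a $Q$-polynomial distance-regular graph with $D\geq3$. If $D\geq4$ and $\G$ has classical parameters with $b\neq1$, assume also that $\G$ appears in the table. Then the following are equivalent:
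\begin{itemize}
\item[{\rm (i)}] $Q\neq T$;
\item[{\rm (ii)}] there is a small shifted pair;
\item[{\rm (iii)}] some $Z(a,\theta,\theta')$ meets two different subconstituents.
\end{itemize}
\end{corollary}
\begin{proof}
By Theorem \ref{thm:TZ} and Lemma \ref{lem:small}, only (i) $\Rightarrow$ (ii) needs proof. The primary module is in no shifted pair, so a shifted pair has diameter at most $D-2$. With Lemma \ref{lem:facts}(iii) this settles $D=3$. For $D\ge4$, a graph with classical parameters and $b=1$ is a Hamming graph, Doob graph, Johnson graph or halved cube \cite[Theorem 6.1.1]{BCN}. Now apply Theorems \ref{thm:main}(i) and \ref{thm:list}.
\end{proof}

\begin{note}\label{note:open}
We have not been able to remove the extra assumption from Corollary \ref{cor:final}. For the graphs that it excludes, our general criterion is Theorem \ref{thm:main}(ii). The intersection numbers alone cannot always decide whether $Q=T$, as the Hamming and Doob graphs show.

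Three further families of unbounded diameter were recently announced in \cite{QXGK}. We have not examined them, and they are not in the table. However, by Propositions \ref{prop:polar2}, \ref{prop:grass} and \ref{prop:half}, a small shifted pair exists in any distance-regular graph with the intersection numbers of $D_n(q)$, of its halved graph, or of $J_q(N,D)$ with $(q,N)\ne(2,2D)$.
\end{note}

\end{document}
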